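\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kb}{\overline{k}}

\begin{document}

\title[Virtual indecomposability and the Frobenius congruence]
{Virtual indecomposability and the Frobenius congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S. Gelaki proved that the Grothendieck ring of an affine or formal
group or supergroup has connected spectrum, even after inverting
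suitable primes, and thereby answered two questions of J-P. Serre. We
give one short proof for all these cases, over any field. The
eigenvalues of a point of the group turn an idempotent of the
Grothendieck ring into an idempotent of a commutative group ring, and
the Frobenius congruence shows that the relevant power maps fix it.
No structure theory of algebraic groups is needed beyond the
finiteness of the group of components, and supergroups require no
separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

A tensor category $\C$ over a field $k$ is called \emph{virtually
indecomposable} if $0$ and $1$ are the only central idempotents of its
Grothendieck ring $Gr(\C)$. This notion and the next theorem come from
S. Gelaki's paper \cite{g}.

\begin{theorem}\label{gelaki}
A tensor category $\C$ over $k$ is virtually indecomposable in each of
the following cases.
\begin{enumerate}
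\item $\C$ has the Chevalley property.
\item $\C$ is the representation category of an affine group scheme or
of a formal group.
\item $k$ has characteristic $\ne 2$, and $\C$ is the representation
category of an affine supergroup scheme or of a formal supergroup.
\item $k$ is algebraically closed of characteristic zero, and $\C$ is
symmetric of exponential growth.
\end{enumerate}
\end{theorem}

Earlier, Serre had treated abstract groups, and Lie algebras in
characteristic zero, and had asked about Tannakian categories and
about Lie algebras in general \cite[Section 5.1]{se}. Theorem
\ref{gelaki} settles both questions.

Case (1) has a proof of a few lines, and case (4) becomes an instance
of (3) by a theorem of Deligne. The substance is in (2) and (3), where
Gelaki's statements are stronger: they allow certain primes to be
inverted \cite[Theorems 2.8, 2.9, 2.13]{g}. His proof first
establishes a lifting theorem for Hopf ideals. It then passes through
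reductive abelian groups, abelian groups, algebraic groups,
proalgebraic groups and group schemes. Formal groups require a
topological version of the lifting theorem, and supergroups require
converting a Hopf superalgebra into an ordinary Hopf algebra.

The aim of this note is to prove the stronger statements all at once
(Theorem \ref{main}). Let $\chi$ be the character of an idempotent,
let $g$ be a point of the group, and let $N$ be the number of
components (of a suitable algebraic quotient). The proof comes down to
two equalities,
$$\chi(g)=\chi(g^N)=\chi(1).$$
The second holds because $\chi$ is locally constant. The first follows
from the Frobenius congruence, applied to the formal sum of the
eigenvalues of $g$. This replaces the whole chain of reductions. It
also avoids passing to the closure of a cyclic subgroup, as is done in
\cite[Section 5.3]{g}. That step needs extra care once primes are
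inverted, because a subgroup can have new components, as
$\{\pm1\}\subset\mathbb{G}_m$ does.

The ingredients are classical. Recording the eigenvalues of one
element is the idea behind Brauer characters, which Serre's proof
uses. The congruence is the familiar one for Adams operations. Related
congruences prove that the character ring of a finite group has
connected spectrum \cite[Section 11.4]{se1}, and the Frobenius map has
long been applied to idempotents in group rings \cite{z,cs}. From
\cite{g} we keep the argument for case (1), the extension of scalars,
and the way an idempotent is recovered from its character (Lemma
\ref{char} and Step 3 below). All of these are proved here. The
lifting theorem for general Hopf algebras \cite[Theorem 2.6]{g} is
neither used nor reproved.

\section{The main results}

Throughout, $k$ is any field and $p\ge 0$ is its characteristic. If
$p=2$, all superspaces are taken to be purely even. Tensor categories
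are $k$-linear, abelian, locally finite and rigid, with
$\End(\mathbf{1})=k$.

\subsection{Based rings}
We use only one feature of a unital based ring $B$. It has a positive
definite symmetric bilinear form $B\times B\to\Z$ such that $(1,1)=1$,
and for every $x\in B$ there is $x^*\in B$ with
\begin{equation}\label{adj}
(xy,z)=(y,x^*z)\qquad\text{for all } y,z\in B.
\end{equation}

\begin{theorem}\label{based}
A ring with such a form has no central idempotents except $0$ and $1$.
\end{theorem}

The Chevalley property says that tensor products of semisimple objects
are semisimple. In that case, put $([X],[Y]):=\dim\Hom(X,Y)$ for
semisimple $X,Y$. This defines a form as above on $Gr(\C)$, since
\eqref{adj} is the adjunction between tensoring with an object and
with its dual. Thus Theorem \ref{based} gives Theorem
\ref{gelaki}(1).

\subsection{Groups and supergroups}\label{setup}
A \emph{formal supergroup} $\G$ is given by a commutative superalgebra
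$\Oo$, a homogeneous ideal $I$ with $\bigcap_m I^m=0$, and an $I$-adic
topological Hopf superalgebra structure
$$\Delta:\Oo\to\varprojlim\,(\Oo/I^m\ot\Oo/I^m)$$
for which $I$ is a Hopf ideal. In \cite{g}, $\Oo$ is also required to
be complete. We do not need this, and without it the definition is
stable under $\kb\ot_k-$. Affine supergroup schemes are the case
$I=0$. Formal groups and affine group schemes are the cases where
$\Oo$ is purely even.

The quotient of $\Oo/I$ by the ideal generated by its odd elements is
the coordinate ring $\Oo(G)$ of an affine group scheme $G$. Over
$\kb$, the ring $\Oo(G)$ is the union of its finitely generated Hopf
subalgebras $\Oo(G_\alpha)$, and each $G_\alpha$ has a finite group of
components $G_\alpha/G_\alpha^0$ \cite[Sections 3.3, 6.7]{w}. The
inverse limit of these finite groups is $\G/\G^0$. A prime divides
$|\G/\G^0|$ if it divides some $|G_\alpha/G_\alpha^0|$.

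A representation of $\G$ is a finite-dimensional supervector space $V$
with a coaction $V\to V\ot\Oo$. Let $u\in G(k)$ satisfy $u^2=1$ and
act on $\Oo$, by conjugation, as the parity automorphism. We write
$\Rep(\G,u)$ for the category of representations on which $u$ acts as
parity, and $Gr(\G,u)$ for its Grothendieck ring. If $\Oo$ is purely
even and $u=1$, this is the usual representation category.

\begin{theorem}\label{main}
Let $S$ be a set of primes containing neither $p$ nor any divisor of
$|\G/\G^0|$. Then $\Z[S^{-1}]\ot Gr(\G,u)$ has no idempotents except
$0$ and $1$. Equivalently, its spectrum is connected.
\end{theorem}

This contains \cite[Theorems 2.8, 2.9, 2.13]{g}. The last of these
always excludes the prime $2$ from $S$, whereas here $2$ is treated
like any other prime.

\begin{remark}\label{all}
Let $p\ne2$. The category of \emph{all} representations of $\G$ in
supervector spaces is $\Rep(\Z/2\ltimes\G,u)$, where the generator $u$
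of $\Z/2$ acts on $\G$ by parity. The group of components is now
$\Z/2\times\G/\G^0$. So Theorem \ref{main} holds for this category
too, provided $2\notin S$.
\end{remark}

Taking $S=\emptyset$, we obtain Theorem \ref{gelaki}(2) and (3).

\subsection{Tannakian categories and Lie superalgebras}
As in \cite{g}, a (super)Tannakian category is a symmetric tensor
category with a fiber functor to (super)vector spaces over $k$.

\begin{corollary}
A (super)Tannakian category is virtually indecomposable. If $k=\kb$
and $p=0$, so is every symmetric tensor category of exponential
growth.
\end{corollary}

\begin{proof}
We use the same reconstruction theorems as \cite{g}. A
(super)Tannakian category is equivalent to $\Rep(\G,u)$ for an affine
(super)group scheme $\G$ (\cite[Theorem 2.11]{dm}, \cite[Section
8]{d1}). Here $\Oo$ is spanned by the matrix coefficients of the fiber
functor, and $u$ is the parity automorphism of that functor. For
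$k=\kb$ and $p=0$, Deligne's theorem \cite[0.5, 0.6]{d2} gives the
same description of any finitely generated symmetric tensor category
in which the length of $X^{\ot n}$ is at most exponential in $n$ for
each $X$. An idempotent involves only finitely many simple objects, so
finite generation is no restriction. Now apply Theorem \ref{main} with
$S=\emptyset$.
\end{proof}

\begin{corollary}
Let $p\notin S$. Let $\g$ be a Lie algebra, or let $\g$ be a Lie
superalgebra and assume $p\ne2$ and $2\notin S$. Then
$\Z[S^{-1}]\ot Gr(\Rep(\g))$ has connected spectrum.
\end{corollary}

\begin{proof}
The finite-dimensional representations of $\g$ are those of the affine
(super)group scheme $\G$ whose coordinate ring $\Oo$ is the finite
dual of $U(\g)$. The algebra $\kb\ot\Oo$ embeds in the convolution
algebra $\Hom_k(U(\g),\kb)$. An idempotent $f$ of the latter with
$f(1)=0$ is zero, because $f=f^{n+1}$ kills every product of $n$
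elements of $\g$. Hence $\G/\G^0=1$, and Theorem \ref{main} and Remark
\ref{all} apply.
\end{proof}

\section{The proof of Theorem \ref{based}}

This is the argument of \cite[Section 3.2]{g}, rearranged. Let $e$ be
a central idempotent and put $y:=e^*(1-e)$. Then $ey=0$, so
$(y,y)=(ey,1-e)=0$ and $y=0$. Therefore $(e,1-e)=(1,y)=0$, and
$$1=(1,1)=(e,e)+(1-e,1-e).$$
Both summands are nonnegative integers, so one of them vanishes. Thus
$e=0$ or $e=1$. \qed

\section{The proof of Theorem \ref{main}}

Put $R:=\Z[S^{-1}]$ and $A:=R\ot Gr(\G,u)$. The commutative ring $A$
is a free $R$-module on the classes of simple objects. Since $p\notin
S$, there is a homomorphism $R\to k$, and its kernel is $pR$.

\subsection{Congruent idempotents}

\begin{lemma}\label{cong}
Let $B$ be a commutative $R$-algebra that is free as an $R$-module,
and let $\ell\notin S$ be a prime. Two idempotents of $B$ that are
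congruent modulo $\ell B$ are equal.
\end{lemma}

\begin{proof}
Their difference $d$ satisfies $d^3=d$. Hence
$d=d^{2n+1}\in\ell^{2n+1}B$ for all $n$, and so $d=0$.
\end{proof}

\subsection{Characters and eigenvalues}
In a homogeneous basis of a representation $V$, write the coaction as
$v_j\mapsto\sum_i v_i\ot t_{ij}$. The diagonal entries $t_{ii}$ are
even. If $W$ has matrix $(s_{ab})$, then $V\ot W$ has entries $\pm
t_{ij}s_{ab}$, and the sign is $+$ whenever $t_{ij}$ is even. This
gives two ring homomorphisms.

The first is the character
$$\ch:A\to\Oo,\qquad [V]\mapsto\sum_i t_{ii}.$$
Note that we take the ordinary trace, not the supertrace.

For the second, let $K\supset k$ be an algebraically closed field and
let $g\in G(K)$. View $g$ as a homomorphism $\Oo\to K$; it kills $I$
and all odd elements. It acts on $K\ot V$ by the invertible matrix
$(g(t_{ij}))$, and on a tensor product by $g\ot g$. Let
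$\lambda_1,\dots,\lambda_r$ be the eigenvalues of this matrix, with
multiplicity. We obtain a homomorphism to the group ring of
$K^\times$,
$$E_g:A\to R[K^\times],\qquad
[V]\mapsto[\lambda_1]+\dots+[\lambda_r].$$
The eigenvalues of $g^n$ are the $\lambda_i^n$. So for $a\in A$,
\begin{equation}\label{power}
E_g(a)=\sum_\lambda c_\lambda[\lambda]
\quad\Longrightarrow\quad
\ch(a)(g^n)=\sum_\lambda c_\lambda\lambda^n .
\end{equation}

\begin{lemma}\label{char}
Extension of scalars $Gr(\G,u)\to Gr(\G_{\kb},u)$ is injective. If
$k=\kb$, the kernel of $\ch$ is $pA$.
\end{lemma}

\begin{proof}
The space $D:=\bigcup_m(\Oo/I^m)^*$ is an algebra under $xy:=(x\ot
y)\circ\Delta$, with no signs, and $x\in D$ acts on $V$ by the matrix
$(x(t_{ij}))$. Now $D$ separates the elements of $\Oo$, and it
contains $u$, which acts as parity. Hence $D$-submodules are
subrepresentations, and $D$-linear maps are morphisms of
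representations. Pairwise nonisomorphic simple objects $V_1,\dots,V_r$
are therefore pairwise nonisomorphic simple $D$-modules. By the
density theorem, $D$ maps onto $\prod_i\End_{F_i}(V_i)$, where
$F_i:=\End_D(V_i)$.

In particular, some $x\in D$ acts as $1$ on $V_i$ and as $0$ on the
other $V_j$. So the $\kb\ot V_i$ have pairwise no composition factor
in common, which proves the first claim. If $k=\kb$, then $F_i=k$, and
some $x\in D$ has trace $1$ on $V_i$ and acts as $0$ on the other
$V_j$. So the $\ch(V_i)$ are linearly independent over $k$, which
proves the second claim.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Since $R$ is flat over $\Z$, Lemma \ref{char} lets us assume $k=\kb$.
Let $e\in A$ be an idempotent. Then $\chi:=\ch(e)\in\Oo$ is an
idempotent, so its value at the identity of $G$ is $0$ or $1$. After
exchanging $e$ and $1-e$ if necessary, we have $\chi(1)=0$. We show
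that $e=0$. Let $g\in G(K)$ be any point as above.

\medskip
\emph{Step 1.} The image of $\chi$ in $\Oo(G)$ lies in some
$\Oo(G_\alpha)$. Being idempotent, it is constant on $G_\alpha^0$. Put
$N:=|G_\alpha/G_\alpha^0|$. Then $g^N$ maps into $G_\alpha^0$, so
$$\chi(g^N)=\chi(1)=0.$$

\emph{Step 2.} Consider the idempotent $f:=E_g(e)$ and the ring
endomorphisms $\psi_n:[\lambda]\mapsto[\lambda^n]$ of $R[K^\times]$.
If $\ell$ is a prime dividing $N$, then $\ell\notin S$, so $R/\ell
R=\mathbb{F}_\ell$ and
$$\psi_\ell(f)\equiv f^\ell=f\pmod{\ell}.$$
By Lemma \ref{cong}, $\psi_\ell(f)=f$. Hence $\psi_N(f)=f$, and
\eqref{power} gives
$$\chi(g)=\chi(g^N)=0.$$

\emph{Step 3.} Every prime ideal of $\Oo(G)$ is the kernel of some
such $g$, so the image of $\chi$ in $\Oo(G)$ is nilpotent. Odd
elements generate a nil ideal, so $\chi$ is nilpotent modulo $I$. As
$\chi$ is idempotent, it lies in $I$, and hence in $\bigcap_m I^m=0$.
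By Lemma \ref{char}, $e\in pA$. This means $e=0$ if $p=0$. If $p>0$,
Lemma \ref{cong} with $\ell=p$ gives $e=0$. \qed

\begin{remark}
For Theorem \ref{gelaki} itself, where $S=\emptyset$, even the group
of components is unnecessary. Indeed, $\Z[K^\times]$ is a commutative
unital based ring, so $f\in\{0,1\}$ by Theorem \ref{based}. Then
\eqref{power} with $n=1$ and $n=0$ gives $\chi(g)=\chi(1)$, in place
of Steps 1 and 2.
\end{remark}

\end{document}
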